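\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}

\title{Coalition Games on Interaction Graphs:\\ Growing a Thicket Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a graphical coalition game, a coalition can have positive value only if it is
connected in an interaction graph. Bousquet, Li and Vetta proved that the worst
packing-covering ratio of such a game equals the thicket number of the graph.
Their proof goes through a minmax theorem for vine decompositions.
We give a short direct proof that uses neither decompositions nor Menger's theorem.
We grow a thicket greedily, always adding the smallest eligible component left by a
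minimum hitting set, and a single exchange of vertices shows that the new set meets
all the earlier ones. The same argument proves the thicket-vinewidth minmax theorem
and the treewidth duality theorem of Seymour and Thomas.
\end{abstract}

\section{Introduction}

How much must a group of agents be paid so that no coalition among them prefers to
leave? In the model of Myerson~\cite{Mye77}, the answer depends on who can communicate
with whom. The agents are the vertices of a finite, non-empty \emph{interaction graph}
$G=(V,E)$. Call a set $S\subseteq V$ \emph{connected} if $G[S]$ is non-empty and connected.
A \emph{coalition game} $\G$ over $G$ is given by a valuation
$v:2^V\rightarrow\mathbb{N}=\{0,1,2,\dots\}$ that vanishes on every set that is not
connected.\footnote{It is customary to assume that $v$ is superadditive. We do not need this.}

Two integer programs are associated with the game. The \emph{covering number} is the least
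integral payment that satisfies every coalition, and the \emph{packing number} is the
greatest wealth that disjoint coalitions can create:
\begin{align*}
\kappa(\G)&=\min\Big\{\sum_{i\in V}x_i\ :\ x\in\mathbb{N}^V,\ \ \sum_{i\in S}x_i\ge v(S)\ \text{ for all } S\subseteq V\Big\},\\
\rho(\G)&=\max\Big\{\sum_{S\in\mathcal{P}}v(S)\ :\ \mathcal{P}\text{ is a family of pairwise disjoint coalitions}\Big\}.
\end{align*}
When $v$ is not identically zero, $\kappa(\G)/\rho(\G)$ is the \emph{packing-covering ratio}.
The linear relaxations of the two programs are dual, so this ratio bounds both
integrality gaps. In particular, it bounds the relative cost of stability of the game.

\subsection{The Thicket Number}

Meir et al.~\cite{MER13} bounded the packing-covering ratio by the treewidth of $G$ plus one.
Bousquet, Li and Vetta~\cite{BLV15} then identified the exact parameter.
A \emph{thicket} is a family of pairwise intersecting connected sets.
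A \emph{hitting set} for a family is a set of vertices that meets each of its members.
The \emph{thicket number} $\tau(G)$ is the least integer $k$ such that every thicket in $G$
has a hitting set of size at most $k$. Their main theorem is the following.

\begin{theorem}[\cite{BLV15}]\label{thm:main}
For every interaction graph $G$,
\[ \tau(G)\ \ \le_\exists\ \ \frac{\kappa(\G)}{\rho(\G)}\ \ \le_\forall\ \ \tau(G). \]
\end{theorem}

As in~\cite{BLV15}, an inequality marked $\exists$ holds for some game over $G$, and one marked
$\forall$ holds for all games over $G$. The difficulty lies in the upper bound.
Bousquet, Li and Vetta obtain it in two stages. They first prove that $G$ has a tree-like
\emph{vine decomposition} of width $\tau(G)$. They then compute payments by one pass over
this decomposition, and a packing by a second pass.

The first stage is an analogue of the treewidth duality theorem of Seymour and
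Thomas~\cite{ST93}. It also appears, under other names, in the work of Amini and
Kool~\cite{AK14} and of Lardas et al.~\cite{LPTZ22}. The treewidth theorem itself has a short
proof by Bellenbaum and Diestel~\cite{BD02}, and conceptually simpler ones by
Mazoit~\cite{Maz13} and by Diestel and Oum~\cite{DO19}. These proofs have one step in
common. An entire partial decomposition is relabeled so that it fits on one side of a
separator. One then checks, by Menger's theorem or by submodularity, that the result is a
decomposition of no greater width, and glues it to others.

\subsection{Our Results}

We prove Theorem~\ref{thm:main} without that step, and indeed without any decomposition.
In Section~\ref{sec:thickets} we prove one lemma about thickets by a greedy construction.
In Section~\ref{sec:ratio} we deduce the theorem by paying $\tau(G)$ agents at a time.
These two sections contain the whole proof and rely on no outside result.
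In Section~\ref{sec:vines} we show that the lemma also yields the minmax theorem
of~\cite{BLV15}, and that the same argument yields that of~\cite{ST93}.
The lower bounds on the integrality gaps in~\cite{BLV15} are separate results, which we do not revisit.

Several of our ingredients are known. Enlarging a bramble or thicket by a component left by a
minimum hitting set is the inductive step of~\cite{BD02,BLV15}, and goes back to~\cite{ST93}.
Condition $(*)$ below is a form of escape strategy for the robber in the search games
of~\cite{ST93}, and plays the role of Mazoit's family of flaps~\cite{Maz13}.
Our exchange of vertices is the usual submodular uncrossing of two separators.
Separations are also treated in increasing order in the tangle structure trees of von Bergen
and Diestel~\cite{BD26}, which branch on both sides of each one. The payment step is an
instance of the local ratio method~\cite{BE85}. What is new, as far as we know, is that
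choosing the \emph{smallest} component makes the greedy construction succeed with no
backtracking. This is why no decomposition has to be repaired.

\section{Thickets}\label{sec:thickets}

We identify a component of a graph with its vertex set. Say that $X\subseteq V$ \emph{guards}
$B\subseteq V$ if every edge between $B$ and $V\setminus B$ has an end in $X$.
That end may lie on either side. Note that every set guards $V$.
If $X$ guards $B$, then
\begin{equation}\label{eq:guard}
\text{every connected set that meets $B$ and avoids $X$ lies in $B\setminus X$.}
\end{equation}
In particular, the components of $G[B\setminus X]$ are components of $G-X$.

\begin{lemma}\label{lem:key}
Let $\R$ be any family of subsets of $V$ with $V\in\R$. Then some $B\in\R$ has a guard $X$,
with $|X|\le\tau(G)$, such that no component of $G[B\setminus X]$ belongs to $\R$.
\end{lemma}

\noindent{\tt Example: Trees.} If $G$ is a rooted tree, take a deepest vertex $x$ whose
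subtree $B$ belongs to $\R$, and let $X=\{x\}$. The lemma says that every graph has a
substitute for this deepest vertex, consisting of at most $\tau(G)$ vertices.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose the lemma fails. Then:
\begin{itemize}
\item[$(*)$] If $B\in\R$ has a guard $X$ with $|X|\le\tau(G)$, then some component of $G-X$
lies in $B$ and belongs to $\R$.
\end{itemize}
We grow thickets $\HH_m=\{H_1,\dots,H_m\}$, starting from $\HH_0=\emptyset$.
Given the thicket $\HH_{m-1}$, step $m$ is as follows.
\begin{quote}
Among all pairs $(X_m,H_m)$ in which $X_m$ is a minimum-size hitting set for $\HH_{m-1}$
and $H_m\in\R$ is a component of $G-X_m$, choose one with $|H_m|$ as small as possible.
\end{quote}
Minimum hitting sets for $\HH_{m-1}$ have size at most $\tau(G)$, so such a pair exists by
$(*)$ with $B=V$. The set $H_m$ is new, because $X_m$ misses it and hits all the earlier sets.
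We claim that $\HH_m$ is again a thicket. The process then produces infinitely many distinct
subsets of $V$, which is absurd.

Suppose the claim fails, and let $i<m$ be least with $H_i\cap H_m=\emptyset$. Write
$(X,C)=(X_i,H_i)$ and $(Y,D)=(X_m,H_m)$. Exchange the part of $X$ in $D$ for the part of $Y$ in $C$:
\[ Z_C=(X\setminus D)\cup(Y\cap C),\qquad Z_D=(Y\setminus C)\cup(X\cap D). \]
Then $|Z_C|+|Z_D|\le|X|+|Y|$.

First, \emph{$Z_C$ guards $C$ and $Z_D$ guards $D$.} Take an edge $uw$ with $u\in C$ and
$w\notin C$, so that $w\in X$. If $w\notin D$ then $w\in Z_C$. If $w\in D$ then $u$ is a
neighbour of $D$ outside $D$, so $u\in Y\cap C\subseteq Z_C$. The argument for $Z_D$ is symmetric.

Second, \emph{$Z_C$ hits $\HH_{m-1}$ and $Z_D$ hits $\HH_{i-1}$.} Each member of the thicket
$\HH_{m-1}$ meets $C$. If it avoided $Z_C$ then, by~\eqref{eq:guard}, it would lie in
$C\setminus Z_C\subseteq C\setminus Y$; but $Y$ hits it. Each member of $\HH_{i-1}$ meets $D$,
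by the choice of $i$. If it avoided $Z_D$ then it would lie in
$D\setminus Z_D\subseteq D\setminus X$; but $X$ hits it.

Hence $|Z_C|\ge|Y|$ and $|Z_D|\ge|X|$, and so both hold with equality. That is, $Z_C$ is a
minimum hitting set for $\HH_{m-1}$, and $Z_D$ is a minimum hitting set for $\HH_{i-1}$.
In particular, $(*)$ applies to both guards.

By $(*)$, some component $C'\in\R$ of $G-Z_C$ lies in $C$. It is a proper subset of $C$, as
$Z_C$ hits $C\in\HH_{m-1}$. The pair $(Z_C,C')$ was available at step $m$, so
$|D|\le|C'|<|C|$. Likewise, some component $D'\in\R$ of $G-Z_D$ lies in $D$.
The pair $(Z_D,D')$ was available at step $i$, so $|C|\le|D'|\le|D|$.
This is a contradiction.
\end{proof}

\section{The Packing-Covering Ratio}\label{sec:ratio}

We now prove the two halves of Theorem~\ref{thm:main}. The lower bound is the easy half, and
we use the game given in~\cite{BLV15}.

\begin{theorem}\label{thm:lower}
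Over every graph $G$ there is a game $\G$ with $\rho(\G)=1$ and $\kappa(\G)=\tau(G)$.
\end{theorem}
\begin{proof}
Take a thicket $\HH$ whose minimum hitting sets have size $\tau(G)$. Give value $1$ to its
members and value $0$ to all other sets. No two members are disjoint, so $\rho(\G)=1$.
An integral payment is feasible exactly when its support hits $\HH$, so $\kappa(\G)=\tau(G)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every game $\G$ over a graph $G$ satisfies $\kappa(\G)\le\tau(G)\cdot\rho(\G)$.
\end{theorem}
\begin{proof}
We use induction on $\rho(\G)$. If $\rho(\G)=0$ then $v$ is zero and $\kappa(\G)=0$.
Otherwise, call a coalition $S$ \emph{positive} if $v(S)>0$, and let $\R$ consist of the sets
that contain a positive coalition. Then $V\in\R$. Take $B$ and $X$ from Lemma~\ref{lem:key},
and fix a positive coalition $Q\subseteq B$.

Every positive coalition that avoids $X$ is disjoint from $Q$. Otherwise,
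by~\eqref{eq:guard}, it would lie in a component of $G[B\setminus X]$, and that component
would belong to $\R$.

Pay one unit to each agent of $X$. Let $\G'$ be the game obtained by lowering by one the value
of each positive coalition that meets $X$. Adding our payment to a feasible payment for $\G'$
gives a feasible payment for $\G$, so $\kappa(\G)\le\kappa(\G')+|X|$.

Now take an optimal packing for $\G'$, discarding any members of value zero. If one of its
members meets $X$, then the packing is worth more in $\G$ than in $\G'$. If none does, then
all of them are disjoint from $Q$, and we may add $Q$ to the packing. In both cases
$\rho(\G)\ge\rho(\G')+1$. By induction,
\[ \kappa(\G)\ \le\ \tau(G)\cdot\rho(\G')+\tau(G)\ \le\ \tau(G)\cdot\rho(\G). \qedhere \]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Vines and Brambles}\label{sec:vines}

We did not need vine decompositions above, but Lemma~\ref{lem:key} supplies them as well.

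\subsection{The Thicket-Vinewidth Duality Theorem}

Let $T$ be a tree whose nodes are labeled by subsets of $V$, and let $T_u$ be the set of nodes
whose labels contain the vertex $u$. The labeled tree is a \emph{vine decomposition} of $G$ if:
\begin{enumerate}[(i)]
\item $T_u$ is non-empty and connected for each vertex $u$;
\item $T_u\cup T_w$ is connected for each edge $uw$.
\end{enumerate}
Its \emph{width} is the maximum size of a label. The \emph{vinewidth} $\nu(G)$ is the least
possible width.

\begin{theorem}[\cite{BLV15}]\label{thm:vine}
Every graph $G$ satisfies $\nu(G)=\tau(G)$.
\end{theorem}
\begin{proof}
The inequality $\tau(G)\le\nu(G)$ is standard. Given a vine decomposition and a thicket, the
sets $\bigcup_{u\in H}T_u$, for $H$ in the thicket, are pairwise intersecting subtrees.
By the Helly property they have a common node, and its label hits the thicket.

For the converse, put $k=\tau(G)$ and suppose $\nu(G)>k$. Let $N(B)$ denote the set of
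vertices outside $B$ with a neighbour in $B$. Let $\R$ consist of the sets $B$ with
$|N(B)|\le k$ for which $G[B\cup N(B)]$ has \emph{no} vine decomposition of width at most $k$
with a node labeled $N(B)$. Then $V\in\R$. Take $B$ and $X$ from Lemma~\ref{lem:key}.
We may assume $X\subseteq B\cup N(B)$, since other vertices play no part in guarding $B$.

Let $D_1,\dots,D_p$ be the components of $G[B\setminus X]$. Each has $N(D_j)\subseteq X$ and
$D_j\notin\R$. So $G[D_j\cup N(D_j)]$ has a vine decomposition $T^j$ of width at most $k$ with
a node $t_j$ labeled $N(D_j)$. Create a node $s$ labeled $N(B)$ and a node $t$ labeled $X$, and
join $t$ to $s,t_1,\dots,t_p$.

A vertex of $D_j$ occurs only in $T^j$. Every other vertex of $B\cup N(B)$ occurs at $s$ or $t$.
If it also occurs in $T^j$, then it lies in $N(D_j)$ and so occurs at both $t_j$ and $t$.
This gives (i). An edge with an end in $D_j$ satisfies (ii) within $T^j$. Every other edge of
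$G[B\cup N(B)]$ has both ends in $X\cup N(B)$, and satisfies (ii) because $s$ and $t$ are adjacent.
We have built a decomposition showing that $B\notin\R$, a contradiction.
\end{proof}

\subsection{Tree Decompositions and Brambles}

Two vertex sets \emph{touch} if they intersect or are joined by an edge. A \emph{bramble} is a
family of pairwise touching connected sets, and $\beta(G)$ is the least $k$ such that every
bramble has a hitting set of size at most $k$. A \emph{tree decomposition} is a vine
decomposition in which $T_u$ and $T_w$ intersect for each edge $uw$. The \emph{treewidth}
$\omega(G)$ is the least possible maximum label size, minus one.

\begin{theorem}[\cite{ST93}]
Every graph $G$ satisfies $\omega(G)+1=\beta(G)$.
\end{theorem}
\begin{proof}
Redefine ``$X$ guards $B$'' to mean $N(B)\subseteq X$. Then~\eqref{eq:guard} holds for every
connected set that touches $B$ and avoids $X$. Repeat the proof of Lemma~\ref{lem:key} with
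brambles and $\beta(G)$ in place of thickets and $\tau(G)$, taking $i$ least such that $H_i$
and $H_m$ do not touch. As $C$ and $D$ do not touch, $N(C)\subseteq X\setminus D\subseteq Z_C$,
and similarly $N(D)\subseteq Z_D$. Each member of $\HH_{m-1}$ touches $C$ and each member of
$\HH_{i-1}$ touches $D$, so the rest of that proof is unchanged.

Now repeat the proof of Theorem~\ref{thm:vine} with tree decompositions. Touching connected
sets give intersecting subtrees, so $\beta(G)\le\omega(G)+1$. In the converse we have
$N(B)\subseteq X$, so an edge with both ends in $X\cup N(B)$ lies in the label of $t$.
The construction therefore gives a tree decomposition with labels of size at most $\beta(G)$.
\end{proof}

\end{document}
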